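\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Pc{\mathcal P}
\def\Fc{\mathcal F}
\def\Hc{\mathcal H}
\def\eps{\varepsilon}
\def\1{\mathbf 1}
\def\ua{\underline a}
\def\oa{\overline a}
\DeclareMathOperator*{\esup}{ess\,sup}

\title{Systems of Second Order BSDEs with Jumps:\\ Ill-posedness and a criterion for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipschitz BSDEs with jumps are well-posed in any dimension. The second order theory is confined to scalar equations, and to systems in which each equation sees only its own martingale integrands. We show that this restriction cannot be lifted. Under any amount of volatility uncertainty, a linear system of two equations with constant coefficients has a continuum of solutions. For finitely many L\'evy models, under mild structural conditions, uniqueness holds for all Lipschitz systems if and only if no two models are mutually singular or the noise is pure jump with finite activity. In the Markovian case, classical solutions of the associated uniformly parabolic systems are unique in one space dimension, and can fail to be unique in every higher dimension. We deduce that a Lipschitz system of $G$-BSDEs may have no solution.
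\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) appeared in linear form in the work of Bismut \cite{bis}, and were solved for Lipschitz generators by Pardoux and Peng \cite{pp}. Tang and Li \cite{tl} added a compensated Poisson measure $\widetilde\mu$, which leads to
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^TF_s(Y_s,Z_s,U_s)ds-\int_t^TZ_sdB_s-\int_t^T\!\!\int U_s(e)\widetilde\mu(de,ds).
\end{equation}
Both results rest on a contraction. They hold for vector-valued $Y$ with an arbitrary Lipschitz coupling, and this is why BSDEs can represent systems of semilinear equations \cite{bbp}.

Second order BSDEs (2BSDEs) were introduced in \cite{cstv} to reach fully non-linear equations. In the formulation of Soner, Touzi and Zhang \cite{stz}, equation \eqref{bsde} holds under each measure of a non-dominated family, up to a minimal non-decreasing process $K$. Hu, Ji, Peng and Song \cite{hjps} built the parallel theory of $G$-BSDEs. Kazi-Tani, Possama\"i and Zhou \cite{kpz1,kpz2} introduced 2BSDEs with jumps (2BSDEJs) and related them to fully non-linear integro-differential equations. The regularity assumptions of these works were later removed, see \cite{ptz,dmz} and, for the most general setting, \cite{prs1,prs2}.

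All these results are scalar. For systems, Liu \cite{liu} proved well-posedness of $G$-BSDEs whose $i$-th generator depends on $Z$ only through $Z^i$, and Hu, Tang and Wang \cite{htw} treated quadratic generators with the same structure. To our knowledge, the case of a general Lipschitz coupling has remained open. The difficulty is that the a priori estimate for the difference of two solutions reads
$$\|\delta Z\|^2\le C\|\delta Y\|^2+C\|\delta Y\|\big(\|K\|+\|K'\|\big),$$
which is only $1/2$-H\"older and yields no contraction.

Our aim is to decide whether the theorems of Pardoux--Peng and Tang--Li for systems survive at second order. They do not. Let $B$ be a real martingale whose variance rate is only known to lie in $[\ua,\oa]$, with $0<\ua<\oa$. We prove in Theorem \ref{th:vol} that
\begin{equation}\label{linear}
\begin{aligned}
Y^1_t&=\phantom{-}|B_1|^2+\int_t^1Z^2_sds-\int_t^1Z^1_sdB_s+K^1_1-K^1_t,\\
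Y^2_t&=-|B_1|^2+\int_t^1Z^1_sds-\int_t^1Z^2_sdB_s+K^2_1-K^2_t
\end{aligned}
\end{equation}
has solutions whose initial values fill a disc. The two components are optimized by mutually singular measures. Under the measure that is optimal for one of them, the other can have a martingale part much larger than its own size, because its process $K$ absorbs the fluctuations. This martingale part then drives the first component. The same mechanism operates under jump uncertainty, and Theorem \ref{th:main} shows that, for finitely many L\'evy models, it is the only obstruction to uniqueness.

The extra solutions of \eqref{linear} are not Markovian, so one may hope that uniqueness persists for the corresponding partial differential equations. The second part of the paper shows that this is true in one space dimension and false in all others, even for classical solutions of uniformly parabolic systems with a constant coefficient Bellman operator and a bounded Lipschitz coupling (Theorem \ref{th:pde}). As a consequence, existence fails for $G$-BSDEs (Theorem \ref{th:nonex}).

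This part uses a parabolic failure of the $W^{1,1}$ estimate for non-divergence equations, Lemma \ref{lem:cascade}. The elliptic counterpart of that estimate is a question of Nadirashvili, Tkachev and Vl\u adu\c t \cite{ntv}, which we understand has recently been answered in the negative. We claim no novelty for this linear phenomenon, and our construction is in the spirit of Safonov's example \cite{saf}. Gluing blocks into a solution that is flat at the initial time is a classical device in counterexamples to uniqueness, see Pli\'s \cite{plis}.

The paper proceeds as follows. Section \ref{sec:meas} describes the probability measures, and Section \ref{sec:sys} formulates the systems. Section \ref{sec:uniq} proves the criterion for uniqueness. Section \ref{sec:pde} treats parabolic systems and non-existence. The more technical proofs are collected in the Appendix.

\section{Preliminaries on probability measures}\label{sec:meas}

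\subsection{The stochastic basis}

The horizon is $T=1$, except in Section \ref{sec:nonex}. Let $\Omega$ be the space of c\`adl\`ag paths in $\R^d$ started at $0$. We write $B$ for the canonical process, $(\Fc_t)$ for its filtration, $(\Fc_t^+)$ for the right limit of this filtration, and $\mu$ for the jump measure of $B$ on $E:=\R^d\setminus\{0\}$.

A \emph{model} is a pair $\theta=(a,\nu)$, where $a$ is a symmetric non-negative matrix and $\nu$ is a measure on $E$. We fix a non-empty Borel set $\Theta$ of models with
$$\sup_{(a,\nu)\in\Theta}\Big\{{\rm Tr}[a]+\int_E|e|^2\nu(de)\Big\}<+\infty.$$
As in Neufeld and Nutz \cite{nn}, $\Pc$ is the set of laws $\P$ under which $B$ is a martingale whose differential characteristics $\theta^\P_t=(a^\P_t,\nu^\P_t)$ lie in $\Theta$, $dt\otimes d\P$-a.e. We denote by $B^{\P,c}$ the continuous martingale part of $B$, and by $\widetilde\mu^\P$ the compensated jump measure. A property holds quasi-surely (q.s.) if it holds $\P$-a.s. for all $\P\in\Pc$, and processes are identified when they agree q.s. We set
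$$\E^\P_t:=\E^\P[\,\cdot\,|\Fc_t^+],\qquad \Pc(t^+,\P):=\{\P'\in\Pc:\ \P'=\P\text{ on }\Fc_t^+\},\qquad \|u\|_\nu:=\|u\|_{L^2(\nu)}.$$

Let $\P_\theta$ be the law of the L\'evy martingale with characteristics $\theta$. We write $\P\otimes_s\theta$ for the law which follows $\P$ up to time $s$ and continues with independent increments distributed as under $\P_\theta$. It belongs to $\Pc(t^+,\P)$ for all $t<s$.

\subsection{Singular and non-singular models}

We write $(a,\nu)\sim(a',\nu')$ if
$$a=a',\qquad\int_E\big(\sqrt{d\nu}-\sqrt{d\nu'}\big)^2<+\infty,\qquad\int_Ee\,(\nu-\nu')(de)\in{\rm Range}(a).$$
The second condition makes the last integral absolutely convergent, and $\sim$ is an equivalence relation. The following result is classical, see \cite{new} and \cite[Theorem IV.4.39]{js}.

\begin{Proposition}\label{prop:newman}
The laws $\P_\theta$ and $\P_{\theta'}$ are mutually singular on $\Fc_t$ for every $t>0$ if and only if $\theta\not\sim\theta'$.
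\end{Proposition}

In that case we call $\theta$ and $\theta'$ \emph{singular}. Singular models can be told apart instantly.

\begin{Lemma}\label{lem:detect}
Let $\theta_0,\theta_1\in\Theta$ be singular. There is a predictable process $I$ with values in $\{0,1\}$ such that, for all $\P\in\Pc$, $s<1$ and $j\in\{0,1\}$, we have $I=j$ on $(s,1]$, $\P\otimes_s\theta_j$-a.s.
\end{Lemma}

\begin{proof}
For each $k$, choose a Borel set $S_k$ of paths on $[0,2^{-k}]$ with $\P_{\theta_1}(S_k)=1$ and $\P_{\theta_0}(S_k)=0$. Consider the last dyadic interval of length $2^{-k}$ ending strictly before $t$. Let $I^k_t:=1$ if there is one and the increments of $B$ over it form a path in $S_k$, and $I^k_t:=0$ otherwise. Then $I^k$ is adapted and left-continuous, and $I:=\liminf_kI^k$ has the required property.
\end{proof}

Non-singular models, by contrast, stay close in total variation for short times. The proof is given in the Appendix.

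\begin{Lemma}\label{lem:tv}
Assume that $\Theta$ is finite and contains no singular pair. Let $\nu_*$ be the minimum of its L\'evy measures. There is a constant $C$ with the following properties.

{\rm(i)} If $(a,\nu)\in\Theta$ and $|u|\le\delta$, $\nu$-a.e., then $\|u\|_{\nu_*}^2\le\|u\|_\nu^2\le2\|u\|_{\nu_*}^2+C\delta^2$.

{\rm(ii)} If $t\le t'$, $\P'\in\Pc(t^+,\P)$ and $A\in\Fc_{t'}$, then $|\E^\P_t[\1_A]-\E^{\P'}_t[\1_A]|\le C\sqrt{t'-t}$, $\P$-a.s.
\end{Lemma}

\section{Preliminaries on systems of 2BSDEJs}\label{sec:sys}

\subsection{The generator}

We consider $\ell$ equations. The generator is a measurable map $F_t(\omega,y,z,u,\theta)\in\R^\ell$, progressive in $(t,\omega)$, where $y\in\R^\ell$, $z\in\R^{\ell\times d}$, $\theta=(a,\nu)\in\Theta$ and $u\in L^2(\nu;\R^\ell)$. Superscripts denote components.

\begin{Assumption}\label{ass}
The map $F_t(\omega,0,0,0,\theta)$ is bounded, and for some constant $L$
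$$|F_t(\omega,y,z,u,\theta)-F_t(\omega,y',z',u',\theta)|\le L\big(|y-y'|+|(z-z')a^{1/2}|+\|u-u'\|_\nu\big).$$
\end{Assumption}

\begin{Remark}
The scalar theory also requires a monotonicity condition in $u$. We shall not need it to prove uniqueness. In all our counterexamples $F^i$ does not depend on $u^i$, so that each equation satisfies this condition in its own unknown.
\end{Remark}

\subsection{Formulation}

Given a terminal condition $\xi$, the system is
\begin{equation}\label{sys}
Y_t=\xi+\int_t^1F_s(Y_s,Z_s,U_s,\theta^\P_s)ds-\int_t^1Z_sdB^{\P,c}_s-\int_t^1\!\!\int_EU_s(e)\widetilde\mu^\P(de,ds)+K^\P_1-K^\P_t.
\end{equation}

\begin{Definition}\label{def}
A solution is a triple $(Y,Z,U)$, independent of $\P$, with $Y$ c\`adl\`ag and $(\Fc_t^+)$-adapted and $(Z,U)$ predictable, such that
\begin{itemize}
\item $\sup_{\P\in\Pc}\E^\P\big[\sup_t|Y_t|^2+\int_0^1(|Z_s(a^\P_s)^{1/2}|^2+\|U_s\|^2_{\nu_s^\P})ds\big]<+\infty$;
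\item under each $\P\in\Pc$, \eqref{sys} holds with a predictable process $K^\P$ whose components are non-decreasing;
\item for all $i$, $t$ and $\P$, the minimum condition holds:
\begin{equation}\label{min}
\inf_{\P'\in\Pc(t^+,\P)}\E^{\P'}\big[K^{i,\P'}_1-K^{i,\P'}_t\big]=0.
\end{equation}
\end{itemize}
The solution is called bounded if $Y$ is bounded.
\end{Definition}

Condition \eqref{min} is the integrated form of the minimum condition of \cite{stz,kpz2}. The two forms are equivalent, since pasting on events of $\Fc_t^+$ shows that the conditional expectations are directed downwards.

\begin{Lemma}\label{lem:min}
{\rm(i)} Suppose that $dK^{i,\P}=k^{i,\P}dt$, with $k^{i,\P}$ bounded uniformly in $\P$. If, for some $\theta\in\Theta$, this density vanishes on $(s,1)$ under every $\P\otimes_s\theta$, then \eqref{min} holds for the index $i$.

{\rm(ii)} Every solution satisfies
$$Y^i_t=\esup_{\P'\in\Pc(t^+,\P)}\E_t^{\P'}\Big[\xi^i+\int_t^1F^i_s(Y_s,Z_s,U_s,\theta^{\P'}_s)ds\Big],\quad\P\text{-a.s.}$$
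\end{Lemma}

\begin{proof}
For (i), take $\P'=\P\otimes_s\theta$ and let $s\downarrow t$. For (ii), take conditional expectations in \eqref{sys} and use \eqref{min}.
\end{proof}

\begin{Remark}\label{rem:G}
When there are no jumps and $\Theta$ is convex and compact, $B$ is a $G$-Brownian motion with $G(\Gamma)=\frac12\sup_\Theta{\rm Tr}[a\Gamma]$. A solution in the sense of $G$-BSDEs \cite{hjps,liu} has its components in Peng's spaces of quasi-continuous processes, and each $-K^i$ is a $G$-martingale. By the representation of conditional $G$-expectations \cite{stz0}, it is a solution in the sense of Definition \ref{def}. We shall use three facts from \cite{peng,dhp}:
\begin{itemize}
\item SDEs with Lipschitz coefficients driven by $(t,B,\langle B\rangle)$ are solvable in these spaces;
\item $\int_0^\cdot\frac12{\rm Tr}[\eta_sd\langle B\rangle_s]-\int_0^\cdot G(\eta_s)ds$ is a $G$-martingale for $\eta\in M^2_G$;
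\item if $\zeta\in L^1_G$, then $\P\mapsto\E^\P[\zeta]$ is weakly continuous on $\Pc$.
\end{itemize}
\end{Remark}

\section{The criterion for uniqueness}\label{sec:uniq}

We say that $\Theta$ has the \emph{uniqueness property} if, for every $\ell$, every bounded $\xi$ and every $F$ satisfying Assumption \ref{ass}, the system \eqref{sys} has at most one bounded solution. Our first main result characterizes it.

\begin{Theorem}\label{th:main}
Let $\Theta$ be finite, with atomless L\'evy measures. Assume that its matrices $a$ are either all positive definite or all zero. Then $\Theta$ has the uniqueness property if and only if one of the following holds:

{\rm(a)} $a=0$ and $\nu(E)<+\infty$ for all $(a,\nu)\in\Theta$;

{\rm(b)} no two models of $\Theta$ are singular.

\noindent Otherwise, some system of two equations with an affine generator has a continuum of bounded solutions.
\end{Theorem}

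With non-degenerate diffusion parts, as in \cite{kpz2}, uniqueness for systems therefore fails as soon as two of the models are singular. The theorem follows from three results, which hold under weaker assumptions on $\Theta$.

\subsection{Uncertain volatility}

\begin{Theorem}\label{th:vol}
Let $d=1$ and $\Theta=\{(a,0):\ua\le a\le\oa\}$ with $0<\ua<\oa$. For every sufficiently small $y_0\in\R^2$, the system \eqref{linear} has a solution with $Y_0=(1+\oa,-1-\ua)+y_0$. These are also solutions in the sense of $G$-BSDEs.
\end{Theorem}

The key is that the difference of two solutions can be steered to zero along every path.

\begin{Lemma}\label{lem:steer}
Let $W$ be a real continuous process which is a semimartingale under each $\P\in\Pc$, with $\ua\,dt\le d\langle W\rangle\le\oa\,dt$ and $\ua<\oa$. Set $A^1_t:=\oa t-\langle W\rangle_t$ and $A^2_t:=\langle W\rangle_t-\ua t$. For every sufficiently small $y_0\in\R^2$, there are bounded adapted processes $y,z,\kappa$ in $\R^2$, independent of $\P$, such that $|\kappa^i|\le1$, $y$ goes from $y_0$ at time $0$ to $0$ at time $1$, and
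\begin{equation}\label{forward}
dy^1=-z^2dt+z^1dW-\kappa^1dA^1,\qquad dy^2=-z^1dt+z^2dW-\kappa^2dA^2.
\end{equation}
\end{Lemma}

\begin{proof}
For $x=(x_1,x_2)\ne0$, let
$$V(x):=x_1^4+x_2^4,\qquad q(x):=\frac{x_1^6-x_2^6}{V(x)^2},\qquad\zeta(x):=q(x)\,(-x_2^3,\,x_1^3),$$
and let $\zeta(0):=0$. The map $\zeta$ is homogeneous of degree one and smooth away from $0$, hence Lipschitz. Put
$$k(t):=\frac6{1-t},\qquad M(t):=\frac{9\oa^2k(t)^3+48k(t)}{4(\oa-\ua)},\qquad z_t:=k(t)\zeta(y_t),\qquad\kappa_t:=M(t)y_t.$$
Then \eqref{forward} is a Lipschitz SDE on compact subsets of $[0,1)$. It has a solution which does not depend on $\P$, see \cite{kar}.

Since $DV\cdot\zeta=0$, there is no $dW$ term in $dV(y_t)$. Let $m(x):=\min(|x_1|,|x_2|)$. It\^o's formula and the identity $dA^1+dA^2=(\oa-\ua)dt$ give $dV(y_t)\le R(t,y_t)dt$, where
$$R:=-4kq^2V^2+6\oa k^2q^2x_1^2x_2^2V-(9\oa^2k^3+48k)m^4.$$
This function is homogeneous of degree four in $x$. On $\{V=1\}$ we have $|q|\le1$ and $x_1^2x_2^2\le m^2$, so that the middle term is at most $6\oa k^2m^2\le k+9\oa^2k^3m^4$. Hence
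$$R\le-4kq^2+k-48km^4\quad\text{on }\{V=1\}.$$
If $m\ge1/2$, then $48m^4\ge3$. If $m<1/2$, then $|q|\ge(15/16)^{3/2}-1/64$, so that $4q^2\ge3$. In both cases $R\le-2k$, and by homogeneity $R\le-2kV$ everywhere.

It follows that $V(y_t)\le V(y_0)(1-t)^{12}$, and so $|y_t|\le C|y_0|(1-t)^3$. Thus $y_t\to0$ as $t\uparrow1$, $z$ is bounded, and $|\kappa|\le C|y_0|\le1$ for small $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vol}]
Apply the lemma with $W=B$, and let
\begin{equation}\label{poly}
u^1(t,x):=(x-1+t)^2+\oa(1-t),\qquad u^2(t,x):=-(x-1+t)^2-\ua(1-t).
\end{equation}
By It\^o's formula, $(u,\partial_xu)(t,B_t)$ satisfies \eqref{linear} with $K^i=A^i$. Since the generator is linear, so does
$$Y_t:=u(t,B_t)+y_t,\qquad Z_t:=\partial_xu(t,B_t)+z_t,\qquad K^i_t:=\int_0^t(1+\kappa^i_s)dA^i_s.$$
The processes $K^i$ are non-decreasing, with bounded densities. Moreover $K^1$ is constant when the variance rate is $\oa$, and $K^2$ is constant when it is $\ua$. Lemma \ref{lem:min}(i) gives \eqref{min}.

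The last claim follows from Remark \ref{rem:G}. Indeed $y$ solves a Lipschitz SDE on compact subsets of $[0,1)$ and tends to $0$ uniformly, and $-K^1$, $-K^2$ have the form described there with $\eta=2(1+\kappa^1)$ and $\eta=-2(1+\kappa^2)$ respectively.
\end{proof}

\subsection{Uncertain jumps}

\begin{Theorem}\label{th:jump}
Assume that $\Theta$ contains two singular models $\theta_0$ and $\theta_1=(a_1,\nu_1)$, and that there are Borel sets $E_n\subset E$ with
\begin{equation}\label{active}
\nu_1(E_n)\ge n^8,\qquad\sup_{(a,\nu)\in\Theta}\nu(E_n)\le Ce^n,\qquad n\ge1.
\end{equation}
Then some system of two equations, with $\xi=0$ and an affine generator satisfying Assumption \ref{ass}, has a continuum of bounded solutions.
\end{Theorem}

\begin{Remark}
Here $\Theta$ may be infinite. Condition \eqref{active} holds whenever $\nu_1(|e|>r)\ge r^{-b}$ for some $b>0$ and all small $r$: take $E_n=\{|e|>cn^{-8/b}\}$ and use the bound on second moments. For example, the theorem applies to a truncated stable process of any index whose intensity is only known to lie in an interval.
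\end{Remark}

\begin{proof}
Let $I$ be given by Lemma \ref{lem:detect}, and let $n(t):=\lceil1/(1-t)\rceil$. Let $N_t$ count the times $s\le t$ at which $I_s=1$ and $\Delta B_s\in E_{n(s)}$. It is q.s. finite for $t<1$, and we put $S_t:=(-1)^{N_t}$. Define
$$\delta_1(t):=\eps e^{-2/(1-t)},\qquad\delta_2(t):=\frac{\delta_1(t)}{(1-t)^2},\qquad g(t):=-\delta_2'(t)=\frac{2t\,\delta_1(t)}{(1-t)^4},$$
so that $\delta_1'=-2\delta_2$, and
$$\widehat U_t(e):=-2\delta_1(t)S_{t-}I_t\1_{E_{n(t)}}(e).$$
By \eqref{active} we can fix $\eps>0$ such that, for all $(a,\nu)\in\Theta$,
\begin{equation}\label{Uhat}
\Big|\int_E\widehat U_td\nu\Big|\le I_t,\qquad\text{while}\qquad\|\widehat U_t\|_{\nu_1}\ge2\delta_1(t)n(t)^4I_t\ge g(t)I_t.
\end{equation}
Let $\gamma^\nu_t:=g(t)\widehat U_t/\|\widehat U_t\|_\nu^2$ if $\|\widehat U_t\|_\nu\ge g(t)>0$, and $\gamma^\nu_t:=0$ otherwise. Then $\|\gamma^\nu_t\|_\nu\le1$, and the generator
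$$F^1_t:=2S_{t-}\,y^2-I_t,\qquad F^2_t:=\int_Eu^1(e)\gamma^\nu_t(e)\nu(de)$$
satisfies Assumption \ref{ass}.

For $\lambda\in[0,1]$, set $Y:=\lambda(\delta_1S,\delta_2)$, $Z:=0$ and $U:=\lambda(\widehat U,0)$. Then $Y_t\to0$ as $t\uparrow1$, and $Y$ and $\|U\|_{\nu^\P}$ are bounded. Since $d(\delta_1S)=-2\delta_2S\,dt+\int_E\widehat U\,\mu(de,dt)$, equation \eqref{sys} holds with
$$dK^{1,\P}_t=\Big(I_t-\lambda\int_E\widehat U_td\nu^\P_t\Big)dt,\qquad dK^{2,\P}_t=\lambda g(t)\1_{\{\|\widehat U_t\|_{\nu^\P_t}<g(t)\}}dt.$$
By \eqref{Uhat}, both densities are non-negative and bounded. The first one vanishes on $(s,1)$ under $\P\otimes_s\theta_0$, where $I=0$. The second one vanishes on $(s,1)$ under $\P\otimes_s\theta_1$, where $I=1$. Lemma \ref{lem:min}(i) concludes the proof.
\end{proof}

\subsection{Uniqueness}

\begin{Theorem}\label{th:pos}
The set $\Theta$ has the uniqueness property in each of the following cases:

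{\rm(a)} $a=0$ for all $(a,\nu)\in\Theta$, and $\sup_\Theta\nu(E)<+\infty$;

{\rm(b)} $\Theta$ is finite and contains no singular pair.
\end{Theorem}

\begin{proof}
Let $(Y,Z,U)$ and $(Y',Z',U')$ be bounded solutions, and denote differences by $\delta Y$, $\delta Z$, $\delta U$, $\delta F$. It suffices to find $\tau>0$, depending only on $\Theta$, $L$ and $\ell$, such that $\delta Y_{t_1}=0$ implies $\delta Y=0$ on $[t_0,t_1]$, where $t_0:=(t_1-\tau)^+$. Below, $C$ depends only on $\Theta$, $L$ and $\ell$. Put
$$X^{i,\P}_s:=|\delta Z^i_s(a^\P_s)^{1/2}|^2+\|\delta U^i_s\|^2_{\nu^\P_s}.$$
Let $D$ and $\Phi$ be the smallest constants such that, for all $\P\in\Pc$ and $t\in[t_0,t_1]$,
$$|\delta Y_t|\le D,\qquad\sum_i\E^\P_t\Big[\int_t^{t_1}X^{i,\P}_sds\Big]\le\Phi^2,\qquad\P\text{-a.s.}$$
The constant $\Phi$ is finite. To see this, apply It\^o's formula to $(\|Y\|_\infty-Y^i)^2$, in which $K^i$ enters with a favourable sign, sum over $i$, absorb the generator by Young's inequality, and do the same for $Y'$. The predictable processes $K$ and $K'$ do not jump at the jump times of $B$, which are totally inaccessible. Therefore
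\begin{equation}\label{Ubound}
|\delta U^i_s(e)|\le2D,\quad\nu^\P_s(de)\,ds\,d\P\text{-a.e. on }(t_0,t_1].
\end{equation}

\emph{Step 1.} Fix $i$, $t\in[t_0,t_1]$ and $\P$. By \eqref{min}, there are $\P_m\in\Pc(t^+,\P)$ such that
$$\eta_m:=\E_t^{\P_m}\big[K^{i,\P_m}_{t_1}-K^{i,\P_m}_t\big]\longrightarrow0,\quad\P\text{-a.s.}$$
Under every measure of $\Pc$ we have $\E_t[\int_t^{t_1}|\delta F_s|ds]\le C(\tau D+\sqrt\tau\Phi)$. Taking conditional expectations under $\P_m$ gives $\delta Y^i_t\le C(\tau D+\sqrt\tau\Phi)+\eta_m$. Let $m\to\infty$ and exchange the roles of the two solutions. For small $\tau$ we get
\begin{equation}\label{step1}
D\le C\sqrt\tau\,\Phi,\qquad\E_t\Big[\int_t^{t_1}|\delta F_s|ds\Big]\le C\sqrt\tau\,\Phi.
\end{equation}
In case (a), \eqref{Ubound} gives $\Phi^2\le C\tau D^2$, so that $D=0$ for small $\tau$.

\emph{Step 2.} We turn to case (b), where $a$ is the same for all models. Apply It\^o's formula to $(\delta Y^i+D)^2$ under $\P_m$. Since $0\le\delta Y^i+D\le2D$, the term in $dK'$ has a favourable sign, and \eqref{step1} gives
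$$\E^{\P_m}_t\Big[\int_t^{t_1}X^{i,\P_m}_sds\Big]\le4D^2+4D\,\E^{\P_m}_t\Big[\int_t^{t_1}|\delta F_s|ds\Big]+4D\eta_m\le C\tau\Phi^2+4D\eta_m.$$
We transfer this bound to $\P$. The random variable
$$\Sigma:=\int_t^{t_1}\big(|\delta Z^i_sa^{1/2}|^2+\|\delta U^i_s\|^2_{\nu_*}\big)ds$$
does not depend on the measure, and is at most $\int_t^{t_1}X^{i,\P'}_sds$ under every $\P'\in\Pc$. Suppose that $\Phi>0$. Markov's inequality under $\P_m$ and Lemma \ref{lem:tv}(ii) yield, as $m\to\infty$,
$$\P\big(\Sigma>\sqrt\tau\,\Phi^2\,\big|\,\Fc_t^+\big)\le C\sqrt\tau.$$
On the other hand, by the definition of $\Phi$,
$$\E^\P_t[\Sigma^2]\le2\,\E^\P_t\Big[\int_t^{t_1}X^{i,\P}_s\,\E^\P_s\Big[\int_s^{t_1}X^{i,\P}_rdr\Big]ds\Big]\le2\Phi^4.$$
The Cauchy--Schwarz inequality then gives $\E^\P_t[\Sigma]\le C\tau^{1/4}\Phi^2$. By Lemma \ref{lem:tv}(i), \eqref{Ubound} and \eqref{step1},
$$\E^\P_t\Big[\int_t^{t_1}X^{i,\P}_sds\Big]\le2\E^\P_t[\Sigma]+C\tau D^2\le C\tau^{1/4}\Phi^2.$$
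As $i$, $t$ and $\P$ are arbitrary, $\Phi^2\le C\tau^{1/4}\Phi^2$. For small $\tau$ this forces $\Phi=0$, and then $D=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Sufficiency is Theorem \ref{th:pos}. Assume that neither (a) nor (b) holds.

Suppose first that some L\'evy measure is infinite. Let $\overline\nu$ be the sum of the $m$ L\'evy measures of $\Theta$. The sets $\{d\nu/d\overline\nu\ge1/m\}$ cover $E$ up to a null set, so that one of them, associated with a model $\theta_1=(a_1,\nu_1)$, has infinite measure. As $\nu_1$ is atomless, this set has subsets $E_n$ with $\nu_1(E_n)=n^8$. Then $\overline\nu(E_n)\le mn^8$, and \eqref{active} holds. Since $\sim$ is an equivalence relation with at least two classes in $\Theta$, some $\theta_0\in\Theta$ is singular with $\theta_1$. Theorem \ref{th:jump} applies.

Suppose now that all the L\'evy measures are finite. Since (a) fails, the matrices $a$ are positive definite. Since (b) fails, they are not all equal. Choose a unit vector $v$ such that $v\cdot av$ is not constant on $\Theta$, and let $\ua<\oa$ be its extreme values. The continuous process
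$$W_t:=v\cdot\Big(B_t-\sum_{s\le t}\Delta B_s\Big)=v\cdot B^{\P,c}_t+\int_0^tb(\theta^\P_s)ds,\qquad b(a,\nu):=-\int_Ev\cdot e\,\nu(de),$$
satisfies the assumptions of Lemma \ref{lem:steer}. Take $\xi^i:=-A^i_1$ and
$$F^1(z,\theta):=z^2\cdot v-b(\theta)\,z^1\cdot v,\qquad F^2(z,\theta):=z^1\cdot v-b(\theta)\,z^2\cdot v.$$
With $(y,z,\kappa)$ given by that lemma, the processes $Y^i:=y^i-A^i$, $Z^i:=z^iv$, $U:=0$ satisfy \eqref{sys} with $dK^i=(1+\kappa^i)dA^i$. Lemma \ref{lem:min}(i), applied with models attaining $\oa$ and $\ua$, gives \eqref{min}. We obtain one bounded solution for each small $y_0$. \qed

\section{Fully non-linear parabolic systems}\label{sec:pde}

\subsection{Markovian systems}

In this section there are no jumps, and $\Theta$ is the set of diagonal matrices with entries in $[\ua,\oa]$, where $\ua>0$. Thus
$$G(\Gamma)=\frac12\sum_{l=1}^d\big(\oa\,\Gamma_{ll}^+-\ua\,\Gamma_{ll}^-\big).$$
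When $F=f(t,B_t,y,z)$ and $\xi=\psi(B_1)$, the system \eqref{sys} corresponds to
\begin{equation}\label{pde}
-\partial_tu^i-G(D^2u^i)-f^i(t,x,u,Du)=0\ \text{ on }[0,1)\times\R^d,\qquad u(1,\cdot)=\psi.
\end{equation}
A \emph{classical solution} is a solution in $C^{1,2}([0,1]\times\R^d)$ which has polynomial growth together with its derivatives. By It\^o's formula and Remark \ref{rem:G}, it provides a solution $(u,Du)(t,B_t)$ of \eqref{sys}. Our second main result is the following.

\begin{Theorem}\label{th:pde}
{\rm(i)} If $d=1$ and $f$ is Lipschitz in $(y,z)$, uniformly in $(t,x)$, then \eqref{pde} has at most one classical solution.

{\rm(ii)} There is an absolute constant $\Lambda_0$ with the following property. If $d\ge2$ and $\oa/\ua\ge\Lambda_0^2$, there is a bounded map $f$ with values in $\R^2$, Lipschitz in $(t,x,y,z)$, such that \eqref{pde} with $\psi=0$ has two distinct classical solutions. These solutions and their derivatives $\partial_tu$, $Du$, $D^2u$ are bounded and H\"older continuous.
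\end{Theorem}

\begin{Remark}
By {\rm(i)}, the function \eqref{poly} is the only classical solution of the parabolic system associated with \eqref{linear}. Theorem \ref{th:vol} therefore shows that the Feynman--Kac formula of \cite{stz,kpz2} does not identify the solutions of a system, even when the partial differential equation has a unique smooth solution.
\end{Remark}

Until the end of Section \ref{sec:glue} we reverse time, so that the data are given at $t=0$.

\begin{proof}[Proof of Theorem \ref{th:pde}{\rm(i)}]
The difference $v$ of two solutions satisfies $v^i_t=c^iv^i_{xx}+r^i$, with $\ua/2\le c^i\le\oa/2$ and $|r|\le C(|v|+|v_x|)$. Let $\rho(x):=\exp(-\sqrt{1+x^2})$, so that $|\rho'|\le\rho$. After mollifying in $x$ to justify the integration by parts, we find
\begin{align*}
\frac12\frac d{dt}\int(|v|^2+|v_x|^2)\rho\,dx&=\sum_i\int v^i_t\,\big(v^i\rho-v^i_{xx}\rho-v^i_x\rho'\big)dx\\
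&\le-\frac{\ua}4\int|v_{xx}|^2\rho\,dx+C\int(|v|^2+|v_x|^2)\rho\,dx.
\end{align*}
Gronwall's lemma gives $v=0$.
\end{proof}

\subsection{Instability of the gradient}

For part (ii) it is enough to take $d=2$, since further variables can be ignored. After rescaling $x$, we may assume that
$$G(\Gamma)=g(\Gamma_{11})+g(\Gamma_{22}),\qquad g(\gamma):=\Lambda\gamma^+-\Lambda^{-1}\gamma^-,\qquad\Lambda:=\sqrt{\oa/\ua}.$$
The variance rates then range over $[2/\Lambda,2\Lambda]$, and $G(\Gamma)\ge{\rm Tr}[\Gamma]$. We write $\Hc[u]:=\partial_tu-G(D^2u)$.

A \emph{cube of size $r$} is a translate of $(0,r^2)\times(0,r)^2$, and $Q:=(0,1)^3$. A sequence $(\phi_n)$ of smooth functions is \emph{tame} if, for each $m$, there is $C_m$ such that the derivatives of $\phi_n$ of order at most $m$ are bounded by $C_m^{n+1}$.

The next result says that, for a single equation, the gradient of the solution is not a Lipschitz function of the source, even from $L^\infty$ to $L^1$. Its proof is given in the Appendix.

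\begin{Proposition}\label{prop:inst}
There is $\Lambda_0$ such that, for every $\Lambda\ge\Lambda_0$, there are constants $c,C>0$ and tame sequences $u_n,v_n\in C_c^\infty(Q)$ with
$$\big|\Hc[u_n+v_n]-\Hc[u_n]\big|\le C,\qquad\int_Q|Dv_n|\,dx\,dt\ge c\,32^n.$$
\end{Proposition}

\subsection{Two classical solutions}\label{sec:glue}

\begin{proof}[Proof of Theorem \ref{th:pde}{\rm(ii)}]
For $n\ge1$, let $r_n:=2^{-n}$, $\delta_n:=2^{-n^2}$ and $Q_n:=(r_n^2,2r_n^2)\times(0,r_n)^2$. These cubes occupy disjoint time intervals. Define
$$(u,v)(t,x):=\sum_{n\ge1}\delta_nr_n^2\,(u_n,v_n)\Big(\frac t{r_n^2}-1,\frac x{r_n}\Big).$$
Since $\delta_nC^n\to0$ for every $C$, the functions $u$ and $v$ are smooth, compactly supported in $[0,1]\times\R^2$, and vanish to infinite order at $t=0$. The function $\varrho:=\Hc[u+v]-\Hc[u]$ is Lipschitz and vanishes outside $\bigcup_nQ_n$. As $G$ is positively homogeneous, $|\varrho|\le C\delta_n$ on $Q_n$.

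Let $p$ be the heat kernel of $\partial_t-\Delta$. For $(t,x)\in Q_n$ and $(s,x')\in Q_{n+1}$, we have $r_n^2/2\le t-s\le2r_n^2$ and $|x-x'|\le2r_n$, so that $p(t-s,x-x')\ge cr_n^{-2}$. Hence, for $(t,x)\in Q_n$,
\begin{equation}\label{ignite}
\int_{Q_{n+1}}p(t-s,x-x')|Dv(s,x')|dx'ds\ge c\,r_n^{-2}\,\delta_{n+1}r_{n+1}^5\,32^{n+1}\ge c_1\delta_n,
\end{equation}
where $c_1>0$ does not depend on $n$.

The source $|Dv|$ is bounded, Lipschitz, and zero at $t=0$. By the Evans--Krylov theory \cite{kry}, the scalar problem $\Hc[\varphi]=|Dv|$, $\varphi(0,\cdot)=0$, has a solution which is bounded and H\"older continuous together with $\partial_t\varphi$, $D\varphi$ and $D^2\varphi$. Since $G\ge{\rm Tr}$, the maximum principle and \eqref{ignite} show that $\varphi\ge c_1\delta_n$ on $Q_n$.

Let $\vartheta(y):=\min(y^+,1)$ and $h(t):=\sup_x|Dv(t,x)|$. Define
\begin{equation}\label{f}
\begin{aligned}
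f^1(t,x,y,z)&:=\Hc[u](t,x)+\sum_{n\ge1}\1_{Q_n}(t,x)\,\varrho(t,x)\,\vartheta\Big(\frac{y^2}{c_1\delta_n}\Big),\\
f^2(t,x,y,z)&:=\min\big(|z^1-Du(t,x)|,\,h(t)\big),
\end{aligned}
\end{equation}
where $y^2$ is the second component of $y$. The map $f$ is bounded. It is Lipschitz in $(t,x)$ because $\varrho$ is Lipschitz and vanishes near the boundary of each $Q_n$. It is Lipschitz in $y$ because $|\varrho|\le C\delta_n$ on $Q_n$, and it is clearly Lipschitz in $z$.

The pair $(u,0)$ solves the system, since $\vartheta(0)=0$. So does the pair $(u+v,\varphi)$, since $\vartheta(\varphi/(c_1\delta_n))=1$ on $Q_n$, and $f^2=|Dv|$ along it. Both pairs vanish at $t=0$, and $v\ne0$.
\end{proof}

\subsection{Non-existence for $G$-BSDEs}\label{sec:nonex}

An arbitrarily small constant added to $f^2$ selects one of the two branches above. If this constant is read off the quadratic variation of $B$, the solution cannot be quasi-continuous.

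\begin{Theorem}\label{th:nonex}
Let $d=2$, $T=2$ and $\oa/\ua\ge\Lambda_0^2$. There is a system of two $G$-BSDEs, with zero terminal condition and a bounded generator which is Lipschitz in $(y,z)$ and belongs to $M^2_G$ for fixed $(y,z)$, that has no solution.
\end{Theorem}

\begin{proof}
We keep the above normalization, and write $\tau:=2-t$. With $f$ given by \eqref{f}, let
$$\sigma:=\langle B^1\rangle_1-2,\qquad F_t(y,z):=\1_{\{t\ge1\}}\big(f(\tau,B_t,y,z)+(0,\sigma)\big).$$
Suppose that $(Y,Z)$ is a solution. For $a\in[2/\Lambda,2\Lambda]$, let $\P_a$ be the law of Brownian motion with covariance $aI$. We work on $[1,2]$, under the measures of $\Pc$ which agree with $\P_a$ on $\Fc_1$. Under all of them $\sigma=a-2$ is constant.

We repeatedly use one consequence of Lemma \ref{lem:min}(ii). Let $w$ be $u$ or $u+v$. If $F^1$, evaluated along the solution, equals $\Hc[w](\tau,B_t)$ for $\tau\le\tau_0$, then $Y^1_t=w(\tau,B_t)$ for $\tau\le\tau_0$, because both sides are given by the same essential supremum. Consequently $Z^1_t=Dw(\tau,B_t)$ there.

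\emph{The case $a>2$.} Here $F^2\ge\sigma>0$, so that $Y^2_t\ge\sigma\tau$. This is at least $c_1\delta_m$ on the time interval of $Q_m$, for all large $m$. Hence, for large $n$,
\begin{equation}\label{on}
F^1=\Hc[u+v](\tau,B_t)\quad\text{for }\tau\le r_n^2.
\end{equation}
If \eqref{on} holds for some $n\ge1$, then $F^2=|Dv|(\tau,B_t)+\sigma$ for $\tau\le r_n^2$. Apply Lemma \ref{lem:min}(ii) with continuations of covariance $2I$. By \eqref{ignite}, $Y^2_t\ge c_1\delta_n$ whenever $(\tau,B_t)\in Q_n$. This is \eqref{on} for $n-1$. By induction \eqref{on} holds for $n=0$, and therefore
$$Y^2_1\ge\phi(B_1),\qquad\text{where}\quad\phi(x):=\int_0^1\!\!\int_{\R^2}p(1-s,x-x')|Dv(s,x')|dx'ds>0.$$

\emph{The case $a<2$.} Here $F^2\le h(\tau)+\sigma$, which is negative for small $\tau$. Let $\tau_*\in(0,1]$ be the largest number such that $Y^2\le0$ for $\tau\le\tau_*$, under all the measures considered. For these times $F^1=\Hc[u](\tau,B_t)$, so that $Z^1=Du(\tau,B_t)$ and $F^2=\sigma$. For $\tau>\tau_*$ we deduce that
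$$Y^2_t\le\sigma\tau_*+\|h\|_\infty(\tau-\tau_*),$$
which is still negative slightly beyond $\tau_*$. Hence $\tau_*=1$ and $Y^2_1=\sigma<0$.

Thus $\E^{\P_a}[Y^2_1]$ is negative for $a<2$, and stays above a positive constant as $a\downarrow2$. But $Y^2_1\in L^1_G$, so that this expectation is continuous in $a$ by Remark \ref{rem:G}. This is a contradiction.
\end{proof}

\begin{Remark}
Three questions are not settled here. Theorem \ref{th:nonex} uses the quasi-continuity built into $G$-BSDEs, and we do not decide whether solutions in the weaker sense of Definition \ref{def} always exist. Theorem \ref{th:pde}{\rm(ii)} requires a large ratio $\oa/\ua$, whereas Theorem \ref{th:vol} does not. Finally, the necessity part of Theorem \ref{th:main} is not proved for arbitrary atomic L\'evy measures, or for general degenerate diffusion parts.
\end{Remark}

\appendix
\section{Appendix}

\subsection{Technical proofs}

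\begin{proof}[Proof of Lemma \ref{lem:tv}]
For $\theta=(a,\nu)\in\Theta$, let $\rho_\theta:=d\nu_*/d\nu\in[0,1]$. Since $1-\rho\le2(1-\sqrt\rho)$ on $[0,1]$,
$$\int_E(1-\rho_\theta)^2d\nu\le4\int_E\big(\sqrt{d\nu}-\sqrt{d\nu_*}\big)^2\le4\sum_{(a,\nu')\in\Theta}\int_E\big(\sqrt{d\nu}-\sqrt{d\nu'}\big)^2<+\infty.$$
In particular $\nu(\rho_\theta<1/2)$ is finite, while $\nu\le2\nu_*$ on $\{\rho_\theta\ge1/2\}$. This proves (i).

The vectors $b_\theta:=\int_Ee\,(1-\rho_\theta)d\nu$ are well defined, and their differences lie in the range of $a$. We can thus choose vectors $\beta_\theta$ such that $b:=a\beta_\theta-b_\theta$ does not depend on $\theta$. For $\P'\in\Pc(t^+,\P)$, let $\mathcal E$ be the stochastic exponential on $[t,t']$ of
$$\int_t^\cdot\beta_{\theta^{\P'}_s}\cdot dB^{\P',c}_s+\int_t^\cdot\!\!\int_E\big(\rho_{\theta^{\P'}_s}(e)-1\big)\widetilde\mu^{\P'}(de,ds).$$
This martingale has jumps at least $-1$, and its predictable bracket has a bounded density. Hence $\mathcal E$ is a non-negative martingale, and $\E^{\P'}_t[(\mathcal E_{t'}-1)^2]\le e^{C(t'-t)}-1$.

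By Girsanov's theorem \cite[Theorem III.3.24]{js}, under $\mathbb Q:=\mathcal E_{t'}\cdot\P'$ the process $B$ has drift $b$, diffusion matrix $a$ and L\'evy measure $\nu_*$ on $[t,t']$. These characteristics are constant, so the increments of $B$ on $[t,t']$ are independent of $\Fc_t^+$ and have a fixed law. As $\mathbb Q=\P$ on $\Fc_t^+$, the restriction of $\mathbb Q$ to $\Fc_{t'}$ does not depend on $\P'$. Finally $|\E^{\P'}_t[\1_A]-\E^{\mathbb Q}_t[\1_A]|\le C\sqrt{t'-t}$. The same holds for $\P$, and (ii) follows.
\end{proof}

\subsection{A cascade of saddles}

We write $x_0:=t$, $D_0:=-\partial_t$, and $D_l:=\partial^2_{x_l}$ for $l=1,2$. We call $D_0w$, $D_1w$, $D_2w$ the \emph{entries} of $w$.

\begin{Lemma}\label{lem:cascade}
There are constants $c,C,\Lambda_1>0$ and a tame sequence $(w_n)$, supported in a fixed compact subset of $Q$, with the following properties.

{\rm(i)} $\int_Q|Dw_n|\,dx\,dt\ge c\,32^n$.

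{\rm(ii)} At each point, either $\max_l|D_lw_n|\le C$, or both $\max_lD_lw_n$ and $-\min_lD_lw_n$ are at least $\Lambda_1^{-1}\max_l|D_lw_n|$.
\end{Lemma}

\begin{proof}
We shall fix $\eps$ small, then $M:=2/\eps^2$, then $\lambda$ large. Say that $w$ is an \emph{$s$-saddle} on a cube if, for some indices $i\ne j$, we have on this cube
$$D_iw\ge s,\qquad D_jw\le-s,\qquad\max_l|D_lw|\le Ms.$$

\emph{Step 1: one refinement.} Let $w$ be a $1$-saddle on $Q$ with indices $i,j$, and let $k$ be the third index. Define
$$o_0:=-\sin(\lambda^2x_0),\quad c_0:=\cos(\lambda^2x_0),\qquad o_l:=-\cos(\lambda x_l),\quad c_l:=\cos(\lambda x_l)\quad(l=1,2),$$
so that $D_lo_l=\lambda^2c_l$ for all $l$. Fix cubes $Q''\Subset Q'\Subset Q$. Choose cutoffs $\chi\in C_c^\infty(Q)$ equal to $1$ on $Q'$, and $\widetilde\chi\in C_c^\infty(Q')$ equal to $1$ on $Q''$. Choose also a smooth function $\rho$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[3/4,\infty)$. Set
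$$\Psi:=\eps\chi o_k+\eps^2\widetilde\chi\rho(c_k)o_i,$$
and let $S\subset Q'\cap\{c_k\ge1/2\}$ be the support of the second term. With implicit constants depending only on the cutoffs, we have
\begin{align*}
D_j\Psi&=O(\eps)\ \text{ on }Q,&D_i\Psi&=O(\eps)\ \text{ on }Q\setminus S,\\
D_k\Psi&=\eps\lambda^2c_k+O(\eps^2\lambda^2)\ \text{ on }Q',&\max_l|D_l\Psi|&=O(\eps\lambda^2)\ \text{ on }Q.
\end{align*}
Fix $\eps$ small. For all large $\lambda$, the function $w':=w+\Psi$ then satisfies $D_jw'\le-1/2$ on $Q$, $D_iw'\ge1/2$ on $Q\setminus S$, and $D_kw'\ge\eps\lambda^2/5$ on $S$. Moreover all its entries are bounded by $\lambda^2$. So $w'$ satisfies the second alternative of (ii) throughout $Q$, with $\Lambda_1:=2\lambda^2$.

On the set $Q''\cap\{c_k\ge3/4,\ c_i\le-3/4\}$ we have in addition
$$D_iw'=D_iw+\eps^2\lambda^2c_i\le-\eps^2\lambda^2/2.$$
For large $\lambda$, this set contains disjoint cubes of size $1/\lambda$ whose total volume is at least an absolute constant $\alpha>0$. On each of them $w'$ is an $(\eps^2\lambda^2/2)$-saddle, with indices $k,i$ and the same constant $M$. We finally fix $\lambda$ so large that also $\alpha\eps^2\lambda/2\ge32$.

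\emph{Step 2: iteration.} Let $w_0\in C^\infty_c(Q)$ equal $(x_1^2-x_2^2)/2$ on some cube of size $\ell_0$, which we call the cube of generation $0$. Put $\ell_n:=\ell_0\lambda^{-n}$ and $s_n:=(\eps^2\lambda^2/2)^n$. Suppose that $w_n$ is an $s_n$-saddle on each of the disjoint cubes of generation $n$, which have size $\ell_n$. On each of these cubes, add $s_n\ell_n^2$ times the parabolically rescaled function $\Psi$ of Step 1. This defines $w_{n+1}$ and the cubes of generation $n+1$.

Only six functions $\Psi$ occur, so that $(w_n)$ is tame. To check (ii) at a point, consider the last generation $m<n$ with a cube containing it. At this point $w_n$ has the same entries as $w_{m+1}$, and Step 1 applies. If there is no such generation, $w_n$ has the same entries as $w_0$.

On a cube of generation $n$, one of the two saddle indices is a space index $l$. There $|\partial^2_{x_l}w_n|\ge s_n$, so the average of $|\partial_{x_l}w_n|$ over the cube is at least $s_n\ell_n/4$. These cubes have total volume at least $c\alpha^n$. Hence $\int_Q|Dw_n|\ge c(\alpha\eps^2\lambda/2)^n$, which gives (i).
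\end{proof}

\subsection{From linear equations to the Bellman operator}

\begin{proof}[Proof of Proposition \ref{prop:inst}]
Let $\Lambda\ge\Lambda_0:=4\Lambda_1$, and write $w:=w_n$ and $q:=(t,x)$. Constants may depend on $\Lambda$ but not on $n$. Each small parameter below is of the form $C^{-n-1}$, so that all the smooth functions we construct are tame.

\emph{Step 1.} There are tame functions $a_1,a_2$ on $Q$, with values in $[2/\Lambda,\Lambda/2]$, such that
\begin{equation}\label{lin}
|\partial_tw-a_1D_1w-a_2D_2w|\le C.
\end{equation}
We first choose the coefficients at a single point. In the first alternative of Lemma \ref{lem:cascade}(ii), take $a_1=a_2=1$. In the second, let $\pi_+$ and $\pi_-$ be the sums of the positive and of the negative parts of the entries. Their ratio lies between $1/(2\Lambda_1)$ and $2\Lambda_1$. Put $b_l:=\pi_-$ if $D_lw\ge0$, and $b_l:=\pi_+$ otherwise. Then $\sum_lb_lD_lw=0$, and we take $a_l:=b_l/b_0$.

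The entries of $w$ are Lipschitz with constant $C^{n+1}$. Making this choice at the points of a grid of mesh $C^{-n-1}$, and averaging with a partition of unity, we obtain \eqref{lin}.

\emph{Step 2.} Fix $l\in\{1,2\}$, and write $\Gamma:=D_lw$ and $a:=a_l$. We construct tame functions $p_l(q,y)$ and $m_l(q,y)$, compactly supported in $q\in Q$, $1$-periodic with zero mean in $y\in\R$, such that
\begin{equation}\label{cell}
|g(p_l+\Gamma+m_l)-g(p_l)-a\Gamma|\le C.
\end{equation}
Define $\beta(q)$ by $1/a=\beta/\Lambda+(1-\beta)\Lambda$. It takes values in a fixed compact subset of $(0,1)$. Let $\chi_\beta(y)$ be the periodized indicator of $[0,\beta]$, mollified in $y$ at scale $\eta$. Let $\phi\in C_c^\infty(Q)$ equal $1$ on the supports of all the $w_n$. Put
$$p_l:=R\,\phi(q)\big(\chi_{\beta(q)}(y)-\beta(q)\big),\qquad r:=g^{-1}\big(g(p_l)+a\Gamma\big)-p_l,$$
so that $g(p_l+r)=g(p_l)+a\Gamma$.

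Take $R$ to be a large multiple of $1+\|\Gamma\|_\infty$. Then $r=a\Gamma/\Lambda$ where $\chi_\beta=1$, and $r=\Lambda a\Gamma$ where $\chi_\beta=0$. Everywhere $|r|\le\Lambda a|\Gamma|$. By the choice of $\beta$, the mean of $r$ in $y$ is $\Gamma+O(\eta\|\Gamma\|_\infty)$, which is $\Gamma+O(1)$ for $\eta$ small. The function $r$ is Lipschitz with constant $C^{n+1}$. Mollify it with a uniform error at most $1$, and subtract the mean in $y$. The result $m_l$ satisfies $\Gamma+m_l=r+O(1)$, and \eqref{cell} follows since $g$ is Lipschitz.

\emph{Step 3.} Let $P_l$ and $M_l$ be the periodic functions with zero mean such that $\partial^2_yP_l=p_l$ and $\partial^2_yM_l=m_l$. Define
$$u_n(q):=h^2\sum_{l=1}^2P_l(q,x_l/h),\qquad v_n(q):=w(q)+h^2\sum_{l=1}^2M_l(q,x_l/h).$$
Up to errors bounded by $hC^{n+1}$, and with $p_l$, $m_l$ evaluated at $(q,x_l/h)$, we have
$$D_lu_n=p_l,\qquad D_lv_n=D_lw+m_l,\qquad\partial_tv_n=\partial_tw,\qquad Dv_n=Dw.$$
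Choose $h$ so that these errors are at most $\min(1,c/2)$, with $c$ as in Lemma \ref{lem:cascade}(i). Then \eqref{cell} and \eqref{lin} give
$$\Hc[u_n+v_n]-\Hc[u_n]=\partial_tw-a_1D_1w-a_2D_2w+O(1)=O(1),$$
and $\int_Q|Dv_n|\ge(c/2)32^n$.
\end{proof}

\end{document}
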